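\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\kh}{\hat{k}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\gr}{{\rm gr}}

\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[]{Torsion cycles and base change for algebraic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Koll\'ar and Tian, passing to the algebraic closure kills at most one nonzero
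$1$-cycle modulo algebraic equivalence on a smooth projective variety.
We show that in every higher dimension it can kill infinitely many cycles.
For $2$-cycles this happens on a sixfold with a rational point,
over $\C((t))$ and over the function field of any complex curve.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the dependence of algebraic equivalence on the ground field.
The problem is whether two cycles which are algebraically equivalent over the algebraic closure
are already so over the ground field, up to a finite ambiguity.

Let $X$ be a smooth projective variety over a field $k$ of characteristic $0$,
and let $\NS_r(X)$ be its group of $r$-cycles modulo algebraic equivalence.
We put
\begin{equation*}
B_r(X) = {\rm Ker}(\: \NS_r(X) \to \NS_r(X_{\bar{k}}) \:).
\end{equation*}
This is a torsion group by the norm argument.
Koll\'ar and Tian \cite{K-T} proved that $B_1(X)$ has order at most $2$,
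and that it vanishes when $X$ has a zero-cycle of odd degree.
Their theorem is special to algebraic equivalence:
for rational equivalence the kernel can be infinite, even on a quadric (\cite{K-M}).
It raises the question of whether $B_r(X)$ is still finite for $r\geq 2$,
at least when $X$ has a rational point or the Galois group of $k$ is small.
As far as we know, no example with $B_r(X)$ infinite has been given over any field.
We answer the question in the negative for every $r\geq2$.

\begin{theorem}[Theorem \ref{thm:main}]\label{main}
Let $k$ be $\C((t))$ or the function field of a complex variety of positive dimension.
For every prime $p$ and every $r\geq p$, there is a smooth projective geometrically connected variety $X$ over $k$
with $X(k)\ne\emptyset$ such that
\begin{equation*}
B_r(X) \supset (\Z/p)^{\oplus\infty}.
\end{equation*}
This subgroup is killed by a single cyclic extension of $k$ of degree $p$.
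When $r=p=2$ we can take $X$ of dimension $6$.
When $r>p$ we can take $X$ rational over $k$.
\end{theorem}

The variety $X$ is a twisted fibre power of a Severi--Brauer scheme over a complex abelian threefold $Y$.
In \S \ref{sec:construction} we attach to each $1$-cycle $z$ on $Y$ an element $\theta(z)$ of $B_p(X)$.
In \S \ref{sec:kernel} we push the structure sheaf of $\theta(z)$ forward to $Y$ and let $t$ tend to $0$.
The result is the class of $z$ in a certain quotient of $K_0(Y)$,
and the main point is that this class depends only on the algebraic equivalence class of $\theta(z)$.
The quotient is shown to be infinite in \S \ref{sec:abelian}.

Chow groups that are infinite modulo a prime were discovered by Schoen \cite{Sch2},
using the work of Bloch--Esnault \cite{B-E} on the coniveau filtration.
We need the case of a very general abelian threefold,
due to Rosenschon--Srinivas \cite{R-S} for almost all primes and to Totaro \cite{To} for all primes.
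The idea of turning such cycles into torsion cycles on a larger variety, and detecting them by degeneration,
is found in the work of Schoen \cite{Sch1} on Chow groups
and of Schreieder \cite{Schr} and Alexandrou \cite{Al} on Griffiths groups.
Their torsion cycles live over algebraically closed fields, while ours have to vanish there.
Our invariant is a relative version of the one in \cite{K-T},
which is the Euler characteristic of a curve modulo the index of $X$.
Congruences of this type for coherent sheaves were studied by
Esnault--Levine--Wittenberg \cite{E-L-W} and Haution \cite{Ha}.

\vspace{3mm}

\textbf{Notation.}
We fix a prime $p$. For an abelian group $A$, the kernel and cokernel of multiplication by $p$ are written ${}_pA$ and $A/p$.
All fields have characteristic $0$, and $\kh=\C((t))$.
Base change along a finite field extension is denoted by $\res$, and the corresponding push-forward by $\cor$.
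Algebraic equivalence is denoted by $\sim$.

\section{Preliminaries}\label{sec:preliminaries}

Let $X$ be a smooth projective variety over a field $k$.
The group $\NS_r(X)$ is the quotient of $\CH_r(X)$ by the subgroup generated by the classes $\Gamma_*D$,
where $S$ is a smooth projective connected curve over $k$,
$\Gamma\in\CH_{r+1}(S\times X)$, and $D$ is a divisor of degree $0$ on $S$.
We do not require $S$ to be geometrically connected.
Note that $D$ has degree $0$ on each component of $S_{\bar{k}}$, since these components are conjugate.
The groups $\NS_*$ inherit pull-backs, push-forwards, intersection products and the maps $\res$, $\cor$ from the Chow groups
(cf.~\cite{Fu} \S 10.3).

Let $F_iK_0(X)$ be the subgroup of the Grothendieck group generated by coherent sheaves whose support has dimension $\leq i$,
and let $\gr_i(X)=F_i/F_{i-1}$.
The assignment $[Z]\mapsto[\OO_Z]$ defines a surjection
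\begin{equation}\label{eqn:CH to gr}
\CH_i(X)\to\gr_i(X)
\end{equation}
which commutes with push-forward, and under which $c_1(M)$ corresponds to multiplication by $[M]-1$ for a line bundle $M$.
It is bijective in codimension $\leq2$ (\cite{Fu} Examples 15.1.5 and 15.3.6).

Now let $Y$ be a smooth projective complex variety and put $\mathcal{Y}=Y\times\Spec\C[[t]]$.
Extending a class to $\mathcal{Y}$ and restricting it to the fibre $t=0$ defines the specialization maps (\cite{Fu} \S 20.3)
\begin{equation*}
\spe:\CH_i(Y_{\kh})\to\CH_i(Y), \qquad \spe:K_0(Y_{\kh})\to K_0(Y).
\end{equation*}
The second is a homomorphism of $\lambda$-rings, because $K_0(\mathcal{Y})\to K_0(Y_{\kh})$ is surjective.
The closure in $\mathcal{Y}$ of a subvariety of $Y_{\kh}$ is flat over $\C[[t]]$.
Hence $\spe$ preserves $F_i$, and the two maps are compatible with \eqref{eqn:CH to gr}.
Every finite extension of $\kh$ has the form $\C((t^{1/e}))$, so it has its own specialization maps to $Y$.

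\begin{lemma}\label{lem:sp}
(1) For an extension of $\kh$ of degree $e$, we have $\spe\circ\res=\spe$ and $\spe\circ\cor=e\cdot\spe$ on $K_0$.

(2) Let $S$ be a smooth projective connected curve over $\kh$ and $D$ a divisor of degree $0$ on $S$.
For $\eta\in K_0(S\times Y_{\kh})$, put
\begin{equation*}
\xi={\rm pr}_{Y*}(\eta\cdot{\rm pr}_S^*([\OO(D)]-1)) \in K_0(Y_{\kh}).
\end{equation*}
Then $\spe(\xi)\in pK_0(Y)$.
\end{lemma}

\begin{proof}
(1) The first formula is immediate from the definition.
For the second, take a vector bundle $\mathcal{F}$ on $Y\times\Spec\C[[t^{1/e}]]$.
Its direct image on $\mathcal{Y}$ is a vector bundle with special fibre $\mathcal{F}/t\mathcal{F}$,
and this is an iterated extension of $e$ copies of $\mathcal{F}/t^{1/e}\mathcal{F}$.

(2) After a finite extension of $\kh$ we can write $\OO(D)\simeq M^{\otimes p}$.
On a curve we have $([M]-1)^2=0$, so $[M^{\otimes p}]-1=p([M]-1)$.
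Thus $\res(\xi)$ is divisible by $p$, and we conclude by (1).
\end{proof}

We also use the standard fact that Adams operations split any $p-1$ consecutive steps of the filtration
after localization at $p$ (cf.~\cite{Ha}).
For $X$ smooth and projective we write
\begin{equation*}
N(X)=(F_{p-1}K_0(X)/F_0K_0(X))\otimes\Z_{(p)}.
\end{equation*}

\begin{lemma}\label{lem:Adams}
There is a decomposition $N(X)=\bigoplus_{i=1}^{p-1}N_i(X)$ such that
$N_i(X)$ lies in the $i$-th step of the filtration and maps isomorphically onto $\gr_i(X)\otimes\Z_{(p)}$.
It is preserved by push-forward and by $\spe$.
\end{lemma}

\begin{proof}
There is nothing to prove when $p=2$.
Otherwise choose a positive integer $l$ which generates $(\Z/p)^{\times}$.
Let $\psi^l$ be the Adams operation, and $b_l$ the multiplicative class with
$b_l(M)=1+[M]+\cdots+[M]^{l-1}$ for line bundles $M$.
The Adams--Riemann--Roch theorem (\cite{F-L} Chapter V, \S 7) says that the operator
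\begin{equation*}
\Psi(x)=b_l(\Omega_X)^{-1}\psi^l(x)
\end{equation*}
on $K_0(X)[1/l]$ commutes with push-forward between smooth projective varieties.
It also commutes with $\spe$, which is a homomorphism of $\lambda$-rings sending $[\Omega_{Y_{\kh}}]$ to $[\Omega_Y]$.

By resolution of singularities, $F_iK_0(X)$ is generated by the classes $f_*[\OO_Z]$,
where $f:Z\to X$ is a morphism from a smooth projective variety of dimension $\leq i$.
Since $b_l(\Omega_Z)$ has rank $l^{\dim Z}$, the operator $\Psi$ preserves $F_i$ and acts on $\gr_i$ by $l^{-i}$.
The differences of $l^{-1},\dots,l^{-(p-1)}$ are units in $\Z_{(p)}$.
Therefore the eigenspaces $N_i(X)={\rm Ker}(\Psi-l^{-i})$ have the required properties.
\end{proof}

\section{Isogenies and $1$-cycles modulo $p$}\label{sec:abelian}

For an isogeny $g:Y'\to Y$ of complex abelian varieties of degree $p$, we define
\begin{equation*}
Q(g)=K_0(Y)/(\: pK_0(Y)+g_*K_0(Y')+F_0K_0(Y) \:).
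\end{equation*}
By \eqref{eqn:CH to gr} we have a homomorphism
\begin{equation*}
\kappa:\CH_1(Y)\to Q(g), \qquad [Z]\mapsto[\OO_Z].
\end{equation*}

\begin{proposition}\label{prop:infinite}
There is an isogeny $g:Y'\to Y$ of degree $p$ between complex abelian threefolds for which $\kappa$ has infinite image.
\end{proposition}

\begin{proof}
Let $A$ be a very general principally polarized complex abelian threefold.
We use the following three results.
\begin{enumerate}
\item The group $\CH_1(A)/p$ is infinite (Totaro \cite{To}).
\item The group ${}_p\CH^2$ of a smooth projective complex variety is finite.
This is a consequence of the Bloch--Ogus theory \cite{B-O} and the Merkurjev--Suslin theorem \cite{M-S};
see \cite{CT-S-S}.
\item The push-forward $[p]_*$ by multiplication by $p$ is diagonalizable on $\CH_1(A)\otimes\Q$,
with eigenvalues among $p, p^2, p^3, p^4$ (Beauville \cite{Be}).
\end{enumerate}

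Let $H$ be the quotient of $\CH_1(A)=\CH^2(A)$ by its torsion subgroup.
By (2) the torsion subgroup is finite modulo $p$, so $H/p$ is infinite by (1).
By (3) the operator $\prod_{j=1}^{4}([p]_*-p^j)$ kills $H$, so $[p]_*$ is nilpotent on $H/p$.
A nilpotent endomorphism of an infinite-dimensional vector space has infinite-dimensional cokernel.
Hence $[p]_*$ has infinite cokernel on $H/p$, and so also on $\CH_1(A)/p$.
Write $[p]$ as a composite of six isogenies of degree $p$.
For at least one of them, say $g:Y'\to Y$, the group
\begin{equation}\label{eqn:cokernel}
\CH_1(Y)/(\: p\CH_1(Y)+g_*\CH_1(Y') \:)
\end{equation}
must be infinite.

It remains to compare \eqref{eqn:cokernel} with $Q(g)$.
Since \eqref{eqn:CH to gr} is bijective in codimension $\leq2$, rank and determinant give an exact sequence
\begin{equation*}
0\to\CH_1(Y)\to K_0(Y)/F_0\to\Z\oplus\Pic(Y)\to0.
\end{equation*}
The groups ${}_p\Pic(Y)$ and $\Pic(Y)/p$ are finite.
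Hence the map
\begin{equation*}
\CH_1(Y)/p\to(K_0(Y)/F_0)/p
\end{equation*}
has finite kernel and cokernel.
The same holds for $Y'$, and these maps commute with $g_*$.
So the induced map from \eqref{eqn:cokernel} to $Q(g)$ has finite kernel.
\end{proof}

\section{Cycles on a twisted fibre power}\label{sec:construction}

In this section $k$ is any field with
\begin{equation*}
\C(t)\subset k\subset\kh,
\end{equation*}
and $k'=k(t^{1/p})$. This is a cyclic extension of degree $p$, and $k'\otimes_k\kh=\C((t^{1/p}))$.
Let $g:Y'\to Y$ be an isogeny of complex abelian varieties of degree $p$.
We view it as a $\Z/p$-torsor and write $\chi\in H^1(Y,\Z/p)$ for its class.

Let $\rho:P\to Y_k$ be the Severi--Brauer scheme of the cyclic Azumaya algebra $(\chi,t)$.
It has relative dimension $p-1$.
Consider the fibre power
\begin{equation*}
\rho_W: W=P\times_{Y_k}\cdots\times_{Y_k}P\to Y_k \qquad (p \ \textrm{factors}).
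\end{equation*}
Let $\tau$ be the cyclic permutation of the factors and $\Delta:P\to W$ the small diagonal.

We twist $W$ along a curve.
Let $T$ be the smooth projective curve over $k$ with function field $k(x,y_1,y_2)$, where
\begin{equation}\label{eqn:curve}
y_1^p=1-x, \qquad y_2^p=1-t/x.
\end{equation}
The first equation defines a cyclic cover of the $x$-line branched at $\{1,\infty\}$,
and the second a cyclic cover branched at $\{0,t\}$.
These sets are disjoint.
Hence $T$ is a geometrically connected Galois cover with group $\mu_p\times\mu_p$,
whose nontrivial inertia groups are the two factors.
In particular, the diagonal subgroup $G\simeq\mu_p$ acts freely on $T$.
There is a rational point $o\in T(k)$ with $x=0$ and $y_1=1$.

Let a generator of $G$ act on $W$ by $\tau$, and define
\begin{equation*}
X=(T\times W)/G.
\end{equation*}
This is a smooth projective geometrically connected variety of dimension $\dim Y+p(p-1)+1$.
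The map $\rho_W$ induces a morphism $\pi:X\to Y_k$, and $w\mapsto(o,w)$ induces a closed immersion $\iota:W\to X$
with $\pi\circ\iota=\rho_W$.
The fibre of $P$ over a point of $Y(\C)$ is $\proj^{p-1}_k$, so $X(k)\ne\emptyset$.

The twist has two properties.
Since $T$ is connected, it makes $\tau$ act trivially modulo algebraic equivalence.
On the other hand, the equations \eqref{eqn:curve} are chosen so that it is invisible to valuations lying over $t=0$.
We begin with the second property.

\begin{lemma}\label{lem:valuation}
Let $L\supset k$ be a field, complete for a discrete valuation $v$ which is trivial on $\C$ and satisfies $v(t)>0$.
Then every point of $X(L)$ lifts to $T(L)\times W(L)$.
\end{lemma}

\begin{proof}
The $G$-torsor $T\times W\to X$ is the pull-back of $T\to T/G$.
So it suffices to show that the fibre of $T\to T/G$ over any $L$-point is a trivial torsor.
Let $x\in L\cup\{\infty\}$ be the $x$-coordinate of this point.

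If $x=0$ or $v(x)>0$, then $y_1$ identifies the fibre with the torsor of $p$-th roots of $1-x$.
This is trivial by Hensel's lemma.
Otherwise $x=\infty$ or $v(t/x)>0$, and the same argument applies to $y_2$ and $1-t/x$.
\end{proof}

\begin{proposition}\label{prop:push-forward}
For every $i$ and every $\gamma\in\CH_i(X_{\kh})$ we have
\begin{equation*}
\spe(\pi_*\gamma)\in p\CH_i(Y)+g_*\CH_i(Y').
\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $\gamma$ is the class of an integral subvariety $Z$ which is generically finite over $\pi(Z)$.
Let $\mathcal{Z}$ be the normalization, in the function field of $Z$,
of the closure of $\pi(Z)$ in $\mathcal{Y}=Y\times\Spec\C[[t]]$.
The morphism $f:\mathcal{Z}\to\mathcal{Y}$ is finite because $\C[[t]]$ is excellent.
Specialization commutes with proper push-forward (\cite{Fu} Proposition 20.3), so
\begin{equation}\label{eqn:special fibre}
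\spe(\pi_*[Z])=\sum_E v_E(t)\, f_*[E].
\end{equation}
Here $E$ runs over the irreducible components of the special fibre of $\mathcal{Z}$,
and $v_E$ is the normalized valuation along $E$.

Fix $E$, and let $L$ be the completion of the function field of $Z$ at $v_E$.
By Lemma \ref{lem:valuation}, the map $\Spec L\to Y_k$ lifts to $W$ and hence to $P$.
So the algebra $(\chi,t)$ splits over $L$.
The pull-back of $\chi$ to $L$ is unramified, with reduction $f^*\chi\in H^1(\C(E),\Z/p)$.

If this reduction is nonzero, then $\chi$ defines an unramified field extension of $L$ of degree $p$,
and $t$ is a norm from it. Hence $p$ divides $v_E(t)$.
If the reduction is zero, then $f|_E$ lifts to a rational map from $E$ to $Y'$,
and hence $f_*[E]\in g_*\CH_i(Y')$.
In both cases the term of \eqref{eqn:special fibre} lies in the stated subgroup.
\end{proof}

We now construct the cycles.
Over $k'$ the algebra $(\chi,t)$ is isomorphic to $(\chi,1)$, which is the endomorphism algebra of $\EE=g_*\OO_{Y'}$.
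The bundle $\EE$ is self-dual, and we can identify $P_{k'}$ with the projective bundle $\proj(\EE)_{k'}$.
Let $h=c_1(\OO(1))$, and let $h_1,\dots,h_p\in\CH^1(W_{k'})$ be its pull-backs by the projections.
Put
\begin{equation*}
I=\{\: a\in\{0,\dots,p-1\}^p \: | \: a_1+\cdots+a_p=(p-1)^2 \:\},
\end{equation*}
and write $h^a=h_1^{a_1}\cdots h_p^{a_p}$.
Cyclic permutation acts freely on $I$, because $p$ does not divide $(p-1)^2$.
Choose a set $I_0\subset I$ of representatives of the orbits.
For $z\in\CH_1(Y)$ we define
\begin{equation*}
w(z)=\rho_W^*z\cdot\sum_{a\in I_0}h^a \; \in\CH_p(W_{k'}),
\end{equation*}
\begin{equation}\label{eqn:theta}
\theta(z)=\iota_*\Delta_*\rho^*z-\cor(\iota_*w(z)) \; \in\CH_p(X).
\end{equation}
When $p=2$ and $z$ is a curve, $W$ is a family of quadric surfaces.
Over each point of $z$, the cycle $\theta(z)$ is then a conic minus a pair of conjugate lines in one ruling.

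\begin{proposition}\label{prop:geometrically trivial}
The cycle $\theta(z)$ is algebraically trivial over $k'$.
Hence $\theta$ defines a homomorphism $\CH_1(Y)\to{}_pB_p(X)$.
\end{proposition}

\begin{proof}
We work over $k'$ and show that both terms of \eqref{eqn:theta} are algebraically equivalent to $p\cdot\iota_*w(z)$.

The bundle $\EE$ is a sum of torsion line bundles on the abelian variety $Y$.
These lie in $\Pic^0(Y)$, so $c_j(\EE)\sim0$ for $j>0$.
It follows that $h_j^p\sim0$.
The locus in $W_{k'}$ where the $j$-th and $(j+1)$-st coordinates agree is the zero scheme of a regular section of
the tensor product of $\OO(1)$ on one factor with the universal quotient bundle on the other.
Its class is therefore algebraically equivalent to $\sum_{m=0}^{p-1}h_j^mh_{j+1}^{p-1-m}$.
The small diagonal is the transversal intersection of these loci for $1\leq j\leq p-1$.
So, modulo algebraic equivalence, its class is given by the same formula as in $(\proj^{p-1})^p$:
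\begin{equation*}
[\Delta(P)]\sim\sum_{a\in I}h^a.
\end{equation*}
By the projection formula we obtain
\begin{equation}\label{eqn:orbit sum}
\Delta_*\rho^*z\sim\sum_{j=0}^{p-1}\tau_*^jw(z).
\end{equation}

Let $q:T\times W\to X$ be the quotient map.
The morphism $\iota\circ\tau^j$ is the restriction of $q$ to $\{o_j\}\times W$ for some point $o_j$ in the $G$-orbit of $o$.
Hence
\begin{equation*}
\iota_*\tau_*^jw(z)-\iota_*w(z)=q_*(([o_j]-[o])\times w(z))\sim0.
\end{equation*}
Together with \eqref{eqn:orbit sum}, this gives $\iota_*\Delta_*\rho^*z\sim p\cdot\iota_*w(z)$.

Next let $\sigma\in{\rm Gal}(k'/k)$.
The class $\sigma h-h$ has degree $0$ on the fibres of $\rho$, so it equals $\rho^*M$ for some $M\in\Pic(Y_{k'})$.
The class $ph$ differs from the relative anticanonical class of $\rho$ by the pull-back of $\pm c_1(\EE)$, so it is Galois invariant.
Thus $M$ is torsion, and $\sigma h\sim h$.
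Therefore
\begin{equation*}
\res\cor(\iota_*w(z))=\sum_{\sigma}\iota_*\sigma w(z)\sim p\cdot\iota_*w(z).
\end{equation*}
This proves the first assertion. The second follows from $\cor\circ\res=p$.
\end{proof}

\section{The kernel of base change}\label{sec:kernel}

We keep the notation of \S \ref{sec:construction}. Consider the composite
\begin{equation*}
\varphi: K_0(X_{\kh})\stackrel{\pi_*}{\longrightarrow}K_0(Y_{\kh})
\stackrel{\spe}{\longrightarrow}K_0(Y)\longrightarrow Q(g).
\end{equation*}

\begin{proposition}\label{prop:invariant}
The assignment $[Z]\mapsto\varphi([\OO_Z])$ defines a homomorphism
\begin{equation*}
\Phi:\NS_p(X_{\kh})\to Q(g),
\end{equation*}
and $\Phi(\theta(z))=\kappa(z)$ for every $z\in\CH_1(Y)$.
\end{proposition}

\begin{proof}
The construction of $X$ and $\theta$ commutes with the extension $k\subset\kh$, so we may assume $k=\kh$.

We first show that $\varphi$ vanishes on $F_{p-1}K_0(X)$.
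It vanishes on $F_0K_0(X)$, and $Q(g)$ is killed by $p$.
So its restriction to $F_{p-1}K_0(X)$ factors through
\begin{equation*}
N(X)\stackrel{\spe\circ\pi_*}{\longrightarrow}N(Y)\longrightarrow Q(g).
\end{equation*}
Let $x\in N_i(X)$, and choose $\gamma\in\CH_i(X)\otimes\Z_{(p)}$ with the same image as $x$ in $\gr_i(X)\otimes\Z_{(p)}$.
By Proposition \ref{prop:push-forward} we can write
\begin{equation*}
\spe(\pi_*\gamma)=p\gamma_1+g_*\gamma_2
\end{equation*}
with $\gamma_1\in\CH_i(Y)\otimes\Z_{(p)}$ and $\gamma_2\in\CH_i(Y')\otimes\Z_{(p)}$.
Let $x_1\in N_i(Y)$ and $x_2\in N_i(Y')$ correspond to $\gamma_1$ and $\gamma_2$ under Lemma \ref{lem:Adams}.
Then $\spe(\pi_*x)$ and $px_1+g_*x_2$ both lie in $N_i(Y)$, and they have the same image in $\gr_i(Y)\otimes\Z_{(p)}$.
Hence they are equal, and $x$ maps to zero in $Q(g)$.

By \eqref{eqn:CH to gr}, the map $\varphi$ now induces a homomorphism $\Phi:\CH_p(X)\to Q(g)$.
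Let $S$ be a smooth projective connected curve, $D$ a divisor of degree $0$ on $S$,
and $\Gamma\subset S\times X$ an integral subvariety of dimension $p+1$.
The image of $\Gamma_*D$ in $\gr_p(X)$ is represented by
\begin{equation*}
{\rm pr}_{X*}([\OO_{\Gamma}]\cdot{\rm pr}_S^*([\OO(D)]-1)).
\end{equation*}
The push-forward of this class by $\pi$ is the element $\xi$ of Lemma \ref{lem:sp} (2)
for $\eta=({\rm id}_S\times\pi)_*[\OO_{\Gamma}]$.
Hence $\Phi(\Gamma_*D)=0$, and $\Phi$ descends to $\NS_p(X)$.

Finally, let $z$ be the class of an integral curve $Z\subset Y$.
The first term of \eqref{eqn:theta} is the class of $\rho^{-1}(Z_k)$, embedded in $X$ by $\iota\circ\Delta$.
This is a Severi--Brauer scheme over $Z_k$, so the derived direct image of its structure sheaf is $\OO_{Z_k}$.
Thus $\Phi$ sends the first term to $\kappa(z)$.
The second term is represented in $\gr_p(X)$ by $\cor(y)$ for some $y\in F_pK_0(X_{k'})$.
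By Lemma \ref{lem:sp} (1),
\begin{equation*}
\spe(\pi_*\cor(y))=\spe(\cor(\pi_*y))=p\cdot\spe(\pi_*y).
\end{equation*}
So $\Phi$ sends the second term to zero.
\end{proof}

We can now prove the result stated in \S \ref{sec:intro}.

\begin{theorem}\label{thm:main}
Let $k$ be $\C((t))$ or the function field of a complex variety of positive dimension, and let $r\geq p$.
There are a smooth projective geometrically connected variety $X$ over $k$ with $X(k)\ne\emptyset$
and a cyclic extension $k'/k$ of degree $p$ such that
\begin{equation*}
{\rm Ker}(\: \NS_r(X)\to\NS_r(X_{k'}) \:)
\end{equation*}
is an infinite-dimensional vector space over $\Z/p$.
When $r=p$ we can take $\dim X=p(p-1)+4$.
When $r>p$ we can take $X$ rational over $k$.
\end{theorem}

\begin{proof}
We first reduce to the case $\C(t)\subset k\subset\kh$.
Suppose $k=\C(V)$, and let $t_1,\dots,t_n$ be local coordinates at a smooth point $v\in V(\C)$.
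Send $t_1$ to $t$, and $t_2,\dots,t_n$ to elements of $t\C[[t]]$ which are algebraically independent over $\C(t)$.
This defines a homomorphism
\begin{equation*}
\OO_{V,v}\subset\C[[t_1,\dots,t_n]]\to\C[[t]].
\end{equation*}
It is injective on $\C[t_1,\dots,t_n]$, and hence on the domain $\OO_{V,v}$, which is algebraic over this subring.
So it extends to an embedding of $k$ into $\kh$ whose image contains $\C(t)$.

The kernel in question is killed by $p$, so we only have to make it infinite.
Choose $g$ as in Proposition \ref{prop:infinite}, and let $X$ and $k'$ be as in \S \ref{sec:construction}.
Then $\dim X=p(p-1)+4$ and $X(k)\ne\emptyset$.
By Proposition \ref{prop:geometrically trivial}, the classes $\theta(z)\in\NS_p(X)$ vanish over $k'$.
By Proposition \ref{prop:invariant}, the composite
\begin{equation*}
\CH_1(Y)\stackrel{\theta}{\longrightarrow}\NS_p(X)\longrightarrow\NS_p(X_{\kh})\stackrel{\Phi}{\longrightarrow}Q(g)
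\end{equation*}
is $\kappa$, which has infinite image. This settles the case $r=p$.

For $r>p$, embed $X\times\proj^{r-p-1}$ in a projective space with codimension $\geq2$,
and let $\tilde{X}$ be the blow-up of the projective space along it.
Then $\tilde{X}$ is rational over $k$.
By the projective bundle and blow-up formulae, $\NS_p(X)$ is a direct summand of $\NS_{r-1}(X\times\proj^{r-p-1})$,
which is a direct summand of $\NS_r(\tilde{X})$.
These decompositions commute with base change, so $\tilde{X}$ has the required properties.
\end{proof}

\begin{remark}
(1) Propositions \ref{prop:geometrically trivial} and \ref{prop:invariant} hold for abelian varieties of any dimension.
If $Y$ is an elliptic curve, then $Q(g)\simeq\Z/p$ is generated by $\kappa([Y])$.
For $p=2$ we obtain a fourfold with a rational point and $B_2(X)\ne0$.

(2) The cokernel of base change can be infinite already for $1$-cycles.
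The class $\rho^*z\cdot h^{p-1}\in\NS_1(P_{\bar{k}})$ is Galois invariant, and its push-forward to $Y_{\bar{k}}$ is $z$.
If it comes from $\NS_1(P)$, then $\kappa(z)=0$ by Lemma \ref{lem:sp} and Proposition \ref{prop:push-forward}.
So for $g$ as in Proposition \ref{prop:infinite}, the map
$\NS_1(P)\to\NS_1(P_{\bar{k}})^{{\rm Gal}(\bar{k}/k)}$ has infinite cokernel.

(3) Our ground fields contain $\C$.
Over a finitely generated field, the conjectural finite generation of Chow groups would imply that $B_r(X)$ is finite.
We do not know whether, over an arbitrary field, the exponent of $B_r(X)$ is bounded in terms of $r$.
Theorem \ref{thm:main} shows that an integer which always kills $B_r(X)$ must be divisible by every prime $p\leq r$.
\end{remark}

\end{document}
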